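\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf 2D boundedness in a fully parabolic chemotaxis--haptotaxis model with damping weaker than $u^2/\ln^p u$ for every $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann problem for the minimal chemotaxis--haptotaxis model in a smooth bounded planar domain, with a parabolic or an elliptic signal equation and without symmetry. For every bound on the cell mass we find $\theta>0$ such that a damping of size $u^2\exp(-(\ln u)^\theta)$ makes solutions global and uniformly bounded. The damping is needed only on an arbitrarily sparse sequence of density intervals. In particular, $-\mu u^2/\ln^p(u+e)$ prevents blow-up for all $\mu,p>0$ and all initial data. This answers two questions of Xiang and Zheng.
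\end{abstract}

\section{Introduction}

Cells that move towards a chemical which they produce themselves tend to aggregate. In the Keller--Segel model \cite{KS} on a planar domain, solutions of small mass stay bounded \cite{NSY}, while solutions of large mass can collapse in finite time \cite{HV}. Any logistic death term $-\mu u^2$ rules out such a collapse \cite{OTYM}. Xiang \cite{X} showed that $-\mu u^2/\ln^p(u+e)$ with $p<1$ is already enough, and Le \cite{Le} treated $p=1$ for an elliptic signal. We refer to \cite{Wi} for a related cross-diffusion system, and to \cite{BU} for blow-up in the presence of logistic-type sources.

Chaplain and Lolas \cite{CL} added haptotaxis in order to describe cancer invasion. With $u$ the cell density, $v$ the concentration of a matrix degrading enzyme and $w$ the density of the extracellular matrix, the minimal model is
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
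u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+f(u,w), & x\in\Omega,\ t>0,\\
\tau v_t=\Delta v-v+u,\qquad w_t=-vw, & x\in\Omega,\ t>0,\\
\partial_\nu u-\chi u\partial_\nu v-\xi u\partial_\nu w=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
(u,\tau v,w)(\cdot,0)=(u_0,\tau v_0,w_0), & x\in\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^2$ is a smooth bounded domain, $\chi,\xi>0$ and $\tau\ge0$. As in \cite{XZ}, we assume for some $\vartheta\in(0,1)$ and $A_0\ge0$ that
\begin{equation}\label{data}
\begin{gathered}
0\le u_0\in C(\bar\Omega),\quad u_0\not\equiv0,\qquad 0\le\tau v_0\in W^{1,\infty}(\Omega),\\
0\le w_0\in C^{2+\vartheta}(\bar\Omega),\quad |\nabla w_0|^2\le A_0w_0,\quad \partial_\nu w_0|_{\partial\Omega}=0 .
\end{gathered}
\end{equation}
The source $f$ is locally Lipschitz on $[0,\infty)\times[0,\max w_0]$, and for some $a,b>0$,
\begin{equation}\label{fass}
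f(0,w)\ge0,\qquad f(s,w)\le a-bs .
\end{equation}
All conditions on $f$ are understood to hold uniformly in $w\in[0,\max w_0]$.

Boundedness for logistic $f$ is due to Tao \cite{Tao}. Critical masses in the absence of cell kinetics are studied in \cite{JX,MX}. The result closest to ours is that of Xiang and Zheng \cite[Theorem 1.1]{XZ}. With $\ln^{[i]}$ the $i$-th iterate of $\ln$, put
\[
\mu_r=\liminf_{s\to\infty}\ \inf_w\Big\{-f(s,w)\,s^{-2}\prod_{i=1}^r\ln^{[i]}s\Big\}.
\]
They prove boundedness if $\tau=0$ and some $\mu_r$ is positive, or if $(\chi-\mu_1)^+M_1<1/(2C_{GN}^4)$. Here $M_1$ bounds the mass and $C_{GN}$ is a Gagliardo--Nirenberg constant. In \cite[Remark 1.1]{XZ} they leave two questions open for large data. Does $\mu_r>0$ suffice when $\tau>0$? Does a damping of order $u^2/\ln^2u$ suffice, even when $\tau=0$ and $w\equiv0$? To our knowledge, the criteria available for $\tau>0$ and arbitrary mass do not go below the order $u^2/\ln u$. Our main result answers both questions and goes past all powers of the logarithm.

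\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a smooth bounded domain, $\chi>0$, $\tau\ge0$ and $M>0$. There is $\theta=\theta(\Omega,\tau,\chi,M)\in(0,\frac12)$ with the following property. Let $\xi>0$, and assume \eqref{data}, \eqref{fass} and $\max\{\|u_0\|_{L^1(\Omega)},a|\Omega|/b\}\le M$. Suppose that there are arbitrarily large numbers $K$ such that
\begin{equation}\label{damp}
f(s,w)\le-s^2e^{-(\ln K)^\theta}\qquad\text{for all }s\in[K^{1/10},K].
\end{equation}
Then \eqref{sys} has a unique global nonnegative classical solution, and
\begin{equation}\label{bdd}
\sup_{t>0}\Big(\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|w(\cdot,t)\|_{W^{1,\infty}(\Omega)}\Big)<\infty .
\end{equation}
\end{theorem}

Condition \eqref{damp} holds for all large $K$ if $f(s,w)\le-s^2e^{-(\ln s)^\theta}$ for large $s$. Hence we have the following consequence, in which the mass plays no role.

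\begin{corollary}\label{cor}
Let $f$ be locally Lipschitz with $f(0,w)\ge0$, and let $f(s,w)\le-s^2\exp(-(\ln s)^{o(1)})$ as $s\to\infty$. Then \eqref{bdd} holds for all $\chi,\xi>0$, all $\tau\ge0$ and all data satisfying \eqref{data}.
\end{corollary}

\begin{remark}
(i) The corollary covers every $f$ with some $\mu_r>0$. For all $\mu,p>0$ it also covers
\[
u\Big(1-w-\frac{\mu u}{\ln^p(u+e)}\Big)\qquad\text{and}\qquad u\Big(1-w-\mu u\,e^{-(\ln\ln(u+e^e))^p}\Big).
\]
The choice $w_0\equiv0$ gives the same conclusions for the fully parabolic Keller--Segel system.

(ii) Between the intervals in \eqref{damp} only \eqref{fass} is required. Thus all $\mu_r$ may vanish, and $\liminf_{s\to\infty}|f(s,w)|/s$ may be finite. We do not revisit the pure small-mass case of \cite{XZ}, which includes $f\equiv0$.

(iii) We do not prove that Theorem \ref{main} is sharp. The known collapse scale for $\tau=0$, $f\equiv0$, namely $\sqrt{T-t}\,e^{-\sqrt{|\ln(T-t)|/2}}$ \cite{CGMN}, suggests heuristically that no $\theta>\frac12$ is admissible. We leave open the best value of $\theta$, and whether it must depend on $M$.
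\end{remark}

The proofs in \cite{X,XZ,Le} bound a superlinear integral of $u$. We argue differently. Suppose that $u$ reaches a large value $K$ at $(x_0,t_0)$, and put $\ell=(\ln K)^\theta$. Let $\cM(r)$ be the mass in $B_r(x_0)$ at time $t_0$, plus the mass that died in this ball during the preceding time $r^2$. In a suitable normalization we show that, for some $A$ and $\Gamma$,
\begin{equation}\label{key0}
\cM(Ar)-\cM(r)\ge\ell^{-\Gamma}\big(\dist(\cM(r),8\pi\mathbb Z)+e^{-\ell}\big)
\end{equation}
at a number of separated scales $r$ that is proportional to $\ln K$. The term $e^{-\ell}$ comes from the damping. The other term says that a cluster whose mass is not a multiple of $8\pi$ must leave cells behind. A bounded monotone function can satisfy \eqref{key0} at only $O(\ell^{\Gamma+1})$ separated scales, which is a contradiction for small $\theta$.

The use of the free energy goes back to \cite{NSY}, and with haptotaxis to \cite{JX}. Small-mass regularity, localized moments and qualitative mass quantization are classical for the parabolic--elliptic system \cite{SS,Su}; see also \cite{CLW}. The main new point is that \eqref{key0} is linear in the distance to $8\pi\mathbb Z$, also when $\tau>0$. This rests on a corrected second moment (Lemma \ref{dyn}).

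\section{Preliminaries and basic estimates for \eqref{sys}}

We start from \cite[Lemmas 2.2--2.4]{XZ}; the last estimate below originates in \cite{Tao}.

\begin{lemma}\label{loc}
Problem \eqref{sys} has a unique classical solution on a maximal interval $[0,T_m)$, with $u,v>0$ for $t>0$ and $0\le w\le\max w_0$. If $T_m<\infty$, then $\|u\|_{L^\infty}+\|v\|_{W^{1,\infty}}$ is unbounded. Moreover, $\|v(\cdot,t)\|_{L^2}$ is bounded, and $-\Delta w\le C_*(1+v)$ for some constant $C_*$.
\end{lemma}

Integrating the first equation gives $\int_\Omega u\le M$. With $f_\pm=\max\{\pm f,0\}$, it also gives
\begin{equation}\label{kill}
\int_t^{t'}\!\!\int_\Omega f_-\le M+a|\Omega|(t'-t).
\end{equation}
By \eqref{fass}, $f_-(s,w)/s$ is bounded for bounded $s$.

Constants $C,c>0$ depend only on $\Omega,\tau,\chi,M$; in particular they do not depend on $\theta\in(0,\frac12)$. Constants $C_*$ may depend on all the data, but not on $K$ or on time. We fix $K$ satisfying \eqref{damp}, as large as we wish in terms of all the data and $\theta$, and put
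\[
L=\ln K,\qquad \ell=L^\theta,\qquad \omega=K^{-1/4},\qquad V=\chi v+\xi w,\qquad t_*=\min\{1,T_m/4\}.
\]
Let $t_0\in(2t_*,T_m]$ be the supremum of the times up to which $u<K$. We write $\|\cdot\|_p$ for spatial $L^p$-norms and $Q_s(x,t)=B_s(x)\times(t-s^2,t]$.

\begin{lemma}\label{sig}
For $t<t_0$ we have $\|v\|_\infty+\|\nabla v\|_2^2\le CL$ and $\|\nabla v\|_\infty\le C\sqrt K$. If also $t\ge t_*$ and $s\le K^{-1/3}$, then, with all balls intersected with $\Omega$,
\begin{equation}\label{gradv}
|\nabla v(x,t)|\le \frac Cs+Cs\sup_{Q_s(x,t)}u,\qquad \int_{B_s(x)}|\nabla v(\cdot,t)|\le Cs .
\end{equation}
\end{lemma}

\begin{proof}
We have $v(t)=e^{(t/\tau)(\Delta-1)}v_0+\int_0^{t/\tau}e^{\sigma(\Delta-1)}u(t-\tau\sigma)\,d\sigma$. If $\tau=0$, the first term is absent and $t/\tau=\infty$. That term is bounded by $C_*$ in $W^{1,\infty}$. For $j=0,1$, the $j$-th derivatives in $x$ of the Neumann heat kernel are bounded by $C\sigma^{-1-j/2}e^{-c|x-y|^2/\sigma}$ when $\sigma\le1$, and by $C$ when $\sigma\ge1$ (see \cite{LSU,Mo}).

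Splitting the integral at $\sigma=1/K$ gives the two $L^\infty$-bounds. Now split it at $\sigma=s^2/(1+\tau)$, where $s\le1$. The gradient of the part with large $\sigma$ is at most $C/s$. The gradient of the other part has $L^1$-norm at most $Cs$. At the point $x$ it is at most $C/s+Cs\sup_{Q_s(x,t)}u$, as one sees by separating $|x-y|<s$ from $|x-y|\ge s$. This proves \eqref{gradv}. It also shows that $|\{|\nabla v|>z\}|\le Cz^{-2}$ for $z\ge C_*$, whence $\|\nabla v\|_2^2\le CL$.
\end{proof}

The next lemma shows that haptotaxis is a small perturbation at the scales we shall use, however large $t_0$ is.

\begin{lemma}\label{hap}
For $t<t_0$ we have $\|\nabla w\|_\infty+\|\Delta w\|_4\le K^{1/4}$. On subintervals of $[t_*,t_0)$ of length at most $2$, the space-time $L^4$-norm of $\tau V_t$ is at most $C_*K^{21/40}$.
\end{lemma}

\begin{proof}
On time intervals of length at most $3$, \eqref{damp} and \eqref{kill} give $\iint u^2\le C_*K^{1/10}$, and so $\iint u^4\le C_*K^{21/10}$. Maximal regularity for the $v$-equation, localized in time, gives the last assertion. Together with Lemma \ref{loc}, it shows on the same subintervals that
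\begin{equation}\label{DV}
\iint(-\Delta V)_+^2\le C_*K^{1/10}.
\end{equation}
Put $\Sigma(t)=1+\int_0^t\int_\Omega u$.

\emph{Step 1: $\int_0^t\int_\Omega f_+\le C_*L\Sigma(t)$.} Let $\Theta$ be smooth and concave, equal to $s$ on $[0,a/b]$ and constant for $s\ge a/b+1$. Let $\Theta_1(s)=\int_0^s\sigma|\Theta''(\sigma)|\,d\sigma\le s$. Then
\begin{align*}
\frac d{dt}\int_\Omega\Theta(u)&=\int_\Omega|\Theta''(u)|\big(|\nabla u|^2-\chi u\nabla u\cdot\nabla v\big)+\xi\int_\Omega\Theta_1(u)\Delta w+\int_\Omega\Theta'(u)f\\
&\ge\int_\Omega f_+-C_*\int_\Omega|\nabla v|^2-C_*L\int_\Omega u .
\end{align*}
Testing the $v$-equation by $v$ gives $\int_0^t\int_\Omega|\nabla v|^2\le C_*L\Sigma(t)$, and the claim follows.

\emph{Step 2: $\int_0^t\|u\|_4\le C_*K^{1/10}L\Sigma(t)$.} Let $\phi\ge0$ have unit mass and solve the linear Neumann problem $\phi_t=\Delta\phi-\nabla\cdot(\phi\nabla V)$ from a time $t'\ge t_*$ on. Put $s=t-t'\le2$, $h=\int\phi\ln(|\Omega|\phi)\ge0$ and $\mathcal J=1+\int|\nabla\phi|^2/\phi$. The Gagliardo--Nirenberg and Jensen inequalities give
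\[
\|\phi\|_2^2\le C\mathcal J,\qquad \|\phi\|_4\le C\mathcal J^{3/4}\le C(s^{1/4}\mathcal J+s^{-3/4}),\qquad h\le\ln(C\mathcal J)\le\ln(C/s)+s\mathcal J .
\]
From $h'+\mathcal J=1-\int\phi\Delta V$ we get $h'+\frac12\mathcal J\le1+C\|(-\Delta V)_+\|_2^2$. Multiply by $s^{1/4}$, integrate and use \eqref{DV}. This bounds $\int s^{1/4}\mathcal J\,ds$, and hence $\int\|\phi\|_4\,ds$, by $C_*K^{1/10}$.

Let $I_j=[jt_*,(j+1)t_*]\cap[0,t]$. For $j\ge2$ and $t'\in I_{j-1}$, Duhamel's formula and positivity yield
\[
\int_{I_j}\|u\|_4\le C_*K^{1/10}\Big(\|u(t')\|_1+\int_{I_{j-1}\cup I_j}\int_\Omega f_+\Big).
\]
Average over $t'$, sum over $j$ and apply Step 1.

\emph{Step 3.} We have $w=w_0e^{-Z}$, where $Z=\int_0^tv$ solves the Neumann problem
\[
-\Delta Z+Z=\int_0^tu-\tau(v-v_0).
\]
Hence $\|Z\|_{W^{2,4}}\le C_*K^{1/10}L\Sigma$. The Green function of $1-\Delta$ has a positive lower bound, and $\|v\|_2\le C_*$. So $Z\ge c\Sigma-C_*$ (compare \cite{MX}). Therefore
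\[
\|\nabla w\|_\infty+\|\Delta w\|_4\le C_*e^{-c\Sigma}(K^{1/10}L\Sigma)^2\le K^{1/4}.\qedhere
\]
\end{proof}

\begin{lemma}\label{dis}
If $t_0<T_m$, then $\mathcal D=\int_\Omega u|\nabla(\ln u-V)|^2$ satisfies $\int_{t_0-K^{-1/2}}^{t_0}\mathcal D\le CL$.
\end{lemma}

\begin{proof}
The free energy $\mathcal F=\int_\Omega\big(u\ln u-uV+\frac\chi2(|\nabla v|^2+v^2)\big)$ satisfies $|\mathcal F|\le CL$ by Lemma \ref{sig}, and
\[
\mathcal F'+\mathcal D+\chi\tau\int_\Omega v_t^2=\xi\int_\Omega uvw+\int_\Omega f\,(1+\ln u-V)\le C_*L+CL\int_\Omega f_- .
\]
Here we used that $f_-|\ln u|\le C_*$ where $u\le1$. Integrate and use \eqref{kill}.
\end{proof}

\section{Multiscale argument and the proof of Theorem \ref{main}}

We assume from now on that $t_0<T_m$, so that $u(x_0,t_0)=K$ for some $x_0\in\bar\Omega$. We shall reach a contradiction.

\subsection{Localization and the escape of cells from a cluster}

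Cover $\bar\Omega$ by finitely many charts. In the interior we use Euclidean coordinates. Near the boundary we use conformal maps onto half discs, smooth up to the boundary, and we extend all functions evenly. After a translation and a dilation, $x_0=0$ and the metric is $\kappa|dx|^2$, with $\kappa$ Lipschitz and $\kappa(0)=1$. By the Neumann conditions, the equations hold across the line of reflection. Define the nondecreasing function
\[
\cM(r)=\chi\int_{B_r}\kappa u(\cdot,t_0)+\chi\int_{t_0-r^2}^{t_0}\int_{B_r}\kappa f_-,\qquad 0\le\cM(r)\le C\quad(r\le K^{-1/3}).
\]
For $r\le K^{-2/5}$ let $U=\chi r^2\kappa u$ and $F=\chi r^4\kappa f$, evaluated at $(rx,t_0+r^2t)$. We keep the names $V$ and $\kappa$ for the functions evaluated there, and put $D(t)=4\chi r^2\mathcal D(t_0+r^2t)$. On $B_A\times[-9,0]$, for any fixed $A$, we have
\begin{equation}\label{res}
U_t=\nabla\cdot J_0+F,\qquad J_0=\nabla\frac U\kappa-\frac U\kappa\nabla V,\qquad \tau V_t=\Delta V+U+g,
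\end{equation}
where $g=\tau(1-\kappa)V_t+r^2\kappa(\xi\tau w_t-\xi\Delta w-\chi v)$, the last bracket being the unscaled one. Moreover,
\[
\int U\le2\chi M,\qquad U\le2\chi r^2K,\qquad \int|J_0|^2/U\le D,\qquad |\kappa-1|+|\nabla\kappa|\le CAr .
\]
By \eqref{fass} and Lemma \ref{hap},
\begin{equation}\label{small}
\|F_+\|_{L^1_{x,t}}+\|F_+\|_{L^\infty_{x,t}}+\|g\|_{L^4_{x,t}}\le\omega .
\end{equation}
Indeed, the two parts of $g$ have norms $O(r^2K^{21/40})$ and $O(r^{3/2}K^{1/4})$, and the second bound holds at each time. Since $|\nabla w|\le K^{1/4}$, the estimates \eqref{gradv} hold for the rescaled pair $(U,V)$.

We use two consequences of \eqref{res}. First, if $0\le\phi\le1$ is supported in $B_A$ and $t<t'$, then
\begin{equation}\label{tr}
\Big|\int U(t')\phi-\int U(t)\phi+\int_t^{t'}\!\!\int F_-\phi\Big|\le C\|\nabla\phi\|_\infty\int_t^{t'}\sqrt D+\omega .
\end{equation}
Second, if $\psi\ge0$ has compact support in $B_A$ and $\psi_t+\kappa^{-1}(\Delta\psi+\nabla V\cdot\nabla\psi)\ge0$, then
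\begin{equation}\label{sub}
\int (U\psi)(t)\le\int (U\psi)(0)+\int_t^0\!\!\int F_-\psi .
\end{equation}
We build such $\psi$ from $\zeta_0=(1-|x|^2)_+^3$. For each $C'$ there is $\gamma$ such that
\begin{equation}\label{zeta}
\tfrac\gamma2\zeta_0+\kappa'\Delta\zeta_0-C'|\nabla\zeta_0|\ge0\qquad\text{for all }\kappa'\in[\tfrac12,2].
\end{equation}

\begin{lemma}\label{reg}
There is $\eta_0>0$ with the following property. Let $Q_s(x,t)\subset B_A\times[-9,0]$, and suppose that $\int_{B_s(x)}U\le\eta\le\eta_0$ at all times in $(t-s^2,t]$. Then
\[
U(x,t)\le C(\eta s^{-2}+\omega),\qquad |\nabla V(x,t)|\le C/s .
\]
Moreover, $\cM(2K^{-1/2})\ge c$.
\end{lemma}

\begin{proof}
On a cylinder $Q_\sigma$ where $|\nabla V|\le C/\sigma$, the local maximum estimate for subsolutions \cite[Chapter III]{LSU}, in its $L^1$ form, gives
\begin{equation}\label{moser}
\sup_{Q_{\sigma/2}}U\le C\sigma^{-4}\iint_{Q_\sigma}U+C\omega\sigma^2 .
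\end{equation}
Suppose that $\max_{s'\le s}(s-s')^2\sup_{Q_{s'}(x,t)}U\ge16$. At a maximizing point $z$ write $U(z)=\sigma^{-2}$. Then $Q_{2\sigma}(z)\subset Q_s(x,t)$, and $U\le4\sigma^{-2}$ on $Q_{2\sigma}(z)$. By \eqref{gradv} and \eqref{moser}, $1\le C(\eta_0+\omega)$, which is false for small $\eta_0$. So $U\le64s^{-2}$ on $Q_{s/2}(x,t)$, and \eqref{gradv} and \eqref{moser} give the first assertion.

For $r=K^{-1/2}$ we have $U(0,0)=\chi$, $U\le C$ and $|\nabla V|\le C$. By \eqref{moser}, $\int_{B_1}U(t)\ge c$ for some $t\in[-1,0]$. Now apply \eqref{sub} with $\psi=e^{\gamma t}\zeta_0(x/2)$.
\end{proof}

By Lemma \ref{dis} and Fubini's theorem, the integral of $\int_{-9}^0|t|^{1/2}D\,dt$ with respect to $dr/r$ over $[K^{-9/20},K^{-2/5}]$ is at most $CL$. So there is a constant $C_1$ such that
\begin{equation}\label{good}
\int_{-9}^0|t|^{1/2}D(t)\,dt\le C_1
\end{equation}
for a set of $r$ in this interval whose measure $dr/r$ is at least $L/40$. We call these scales \emph{good}. At a good scale,
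\begin{equation}\label{hold}
\Big|\int_{t_1}^t\sqrt D\Big|\le C|t-t_1|^{1/2}\qquad\text{for }t_1\in[-4,-2],\ t\in[-9,0].
\end{equation}

\begin{lemma}\label{esc}
There are constants $R,A,\gamma,\eps_0>0$ such that the following holds whenever $r$ is good and $\eps:=\cM(Ar)-\cM(r)+\omega\le\eps_0$.
\begin{itemize}
\item[(i)] For $t\in[-4,-2]$ we have $\int_{\{R/2<|x|<5R\}}U(t)\le\eta_0/2$ and $|\int_{B_{3R}}U(t)-\cM(r)|\le C\eps$.
\item[(ii)] $\eps\ge ce^{-\ell}$ and $\|U\|_{L^2(B_A\times(-4,-2))}\le e^\ell$.
\item[(iii)] If $t_1\in[-4,-2]$, $|x|\le4R$, $\sigma\le1$ and $\int_{B_\sigma(x)}U(t_1)\le\eta_0/2$, then
\[
\int_{B_{c\sigma}(x)}U(t_1)\le C\sigma^{-\gamma}\eps .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The measure $U(\cdot,0)\,dx\,\delta_{t=0}+F_-\,dx\,dt$ has mass at most $\eps$ on $Q_A\setminus Q_1$, where the cylinders are centered at $(0,0)$.

(i) By \eqref{tr} and \eqref{hold}, the mass in $\{R/2<|x|<5R\}$ is at most $\eps+C/R\le\eta_0/2$ for all $t\in[-9,0]$, once $R\ge4$ is large and $A\ge6R$. Lemma \ref{reg} gives $|\nabla V|\le C$ on $\{R\le|x|\le4R\}\times[-8,0]$. Using \eqref{sub} with translates of $e^{\gamma t}\zeta_0$, we find that the mass in $\{2R\le|x|\le3R\}$ is at most $C\eps$ for $t\in[-8,0]$. Now test \eqref{res} with a cutoff that equals $1$ on $B_{2R}$ and is supported in $B_{3R}$, moving both derivatives onto the cutoff. This gives (i).

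(ii) By \eqref{damp}, $U^2\le Ce^\ell F_-+\omega U$. Hence $\iint U^2\le Ce^\ell\eps$ on $B_A\times(-4,-2)$. By (i) and Lemma \ref{reg}, this integral is at least $c$.

(iii) Let $\Lambda$ be a large constant with $\Lambda^2\ge4R+3$, and put $A=4R+6\Lambda^2$. By averaging over directions, there is a unit vector $\mathbf e$ with the following property: the cone with vertex $x$, axis $\mathbf e$ and half-angle $\arcsin(2/\Lambda)$ carries mass at most $C/\Lambda$ in $B_A$ at time $t_1$. For $t\in[t_1,0]$ set
\[
s_1=\frac\sigma{2\Lambda^2},\qquad s=\sqrt{s_1^2+t-t_1},\qquad x(t)=x+\Lambda^2(s-s_1)\mathbf e .
\]
The ball $B_{\Lambda s}(x(t))$ lies in $B_\sigma(x)$ if $s\le2s_1$, and in the cone otherwise. By \eqref{tr} and \eqref{hold}, the mass in $B_{2s}(x(t))$ is at most $\eta_0/2+C/\Lambda+\eps\le\eta_0$ at all times in $[t-s^2,t]$. So $|\nabla V(\cdot,t)|\le C/s$ on $B_s(x(t))$.

Since $\dot s=1/(2s)$, \eqref{zeta} shows that $\psi=s^\gamma\zeta_0((\cdot-x(t))/s)$ is admissible in \eqref{sub} for large $\gamma$. Its support avoids $Q_1$, because $s\ge1$ and $|x(t)|-s\ge1$ when $t\ge-1$. Hence $\int(U\psi)(t_1)\le3^\gamma\eps$, which is (iii).
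\end{proof}

\subsection{The mass of an isolated cluster}

In this subsection $X\lesssim Y$ means $X\le C\ell^kY$ with an absolute exponent $k$. We write $G=-\frac1{2\pi}\ln|\cdot|$, and $H_s$ is the heat kernel of $\R^2$. Given $\mu>0$ and $p\in\R^2$, put
\[
\varpi=(\mu^2+|y-p|^2)^{1/2},\qquad \cU=8\mu^2\varpi^{-4}.
\]
Then $\cU$ is the stationary state of mass $8\pi$, and $\nabla G*\cU=-4\nabla\ln\varpi$.

We first show that almost stationary densities are close to some $\cU$. Related stability results, in terms of deficits in functional inequalities, are in \cite{CF,Ca}. Our proof uses the classical holomorphic quantity attached to Liouville's equation.

\begin{lemma}\label{stat}
Let $n\ge0$ be Lipschitz and supported in $B_1$, and let $N=G*n$ and $j=\nabla n-n\nabla N$. Suppose that $c\le m:=\int n\le C$, $\|n\|_2\le e^{10\ell}$, and $\int n|y|^2\le\lambda^2$ with $e^{-\ell}\le\lambda\le1$. If
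\[
\alpha:=e^{-2\ell}+\int(\lambda+|y|)|j|\le\ell^{-3},
\]
then there are $\mu\ge e^{-C\ell}$ and $p$ with $\mu+|p|\le C\lambda$ such that
\[
|m-8\pi|+\|N+4\ln\varpi\|_{L^\infty(B_2)}+\|n-\cU\|_1+\|\varpi(n-\cU)\|_2\le C\ell^2\alpha .
\]
\end{lemma}

\begin{proof}
Symmetrization gives $\int j=0$ and
\begin{equation}\label{poh}
\int y\cdot j=\frac{m^2}{4\pi}-2m .
\end{equation}
So $|m-8\pi|\le C\alpha$. Identify $\R^2$ with $\mathbb C$, let $\partial=\frac12(\partial_1-i\partial_2)$, and put $Q=\partial^2N-\frac12(\partial N)^2$ and $P=e^{-N/2}$. Then
\[
\bar\partial Q=-\tfrac18(j_1-ij_2),\qquad \partial^2P=-\tfrac12QP .
\]
As $Q$ vanishes at infinity and $\int j=0$, Cauchy's formula gives $|Q(y)|\le C\int\frac{|y'||j(y')|}{|y||y-y'|}\,dy'$. Hence $\int_{\{|y|<4e^{2\ell}\}}|Q|\le C\ell\alpha$.

Let $\mathcal P$ be the real span of $1,y_1,y_2,|y|^2$. For any real function $P$ we have the scale-invariant estimate
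\begin{equation}\label{rig}
\inf_{\Pi\in\mathcal P}\|P-\Pi\|_{L^\infty(B_1)}\le C\|\partial^2P\|_{L^1(B_2)} .
\end{equation}
To see this, let the right-hand norm be $1$. Then $P_1=\frac{y}{\pi\bar y}*(1_{B_2}\partial^2P)$ is bounded, and $P_2=P-P_1$ satisfies $\partial^2P_2=0$ in $B_2$. The function $\operatorname{Im}P_2=-\operatorname{Im}P_1$ is bounded and biharmonic, so it is bounded in $C^3(B_1)$. Thus $\partial^2\operatorname{Re}P_2=-i\partial^2\operatorname{Im}P_2$ is bounded in $C^1(B_1)$. This controls the trace-free Hessian and all third derivatives of $\operatorname{Re}P_2$, and Taylor's formula gives \eqref{rig}.

Let $P$ attain its minimum $\mu_0^2$ at $y_0\in\bar B_1$, and put $z=y-y_0$. The $L^2$-bound for $n$ gives $\mu_0\ge e^{-C\ell}$. Jensen's inequality gives $P(0)\le(\lambda^2/m)^{m/8\pi}\le C\lambda^2$. Consider the $O(\ell)$ radii $s=2^i\mu_0$, $i\ge0$, up to the first one that exceeds $e^{2\ell}$. We claim that for each of them there is $\Pi_s=a_s|z|^2+b_s\cdot z+c_s$ with
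\begin{equation}\label{ind}
P\le4s^2\quad\text{and}\quad|P-\Pi_s|\le C\ell\alpha s^2\qquad\text{for }|z|\le s .
\end{equation}
For the largest radius take $\Pi_s=|z|^2$; this works because $P$ lies between $(|y|\pm1)^{m/4\pi}$ for $|y|\ge2$. Suppose that \eqref{ind} holds for all radii from $2s$ on. Then \eqref{rig} gives the second inequality at radius $s$, with a constant that does not change from step to step. Comparing consecutive polynomials gives $|a_s-1|\le C\ell^2\alpha\le C/\ell$. Since $P\ge P(y_0)=\mu_0^2$, we also have
\[
|c_s-\mu_0^2|\le C\ell\alpha s^2,\qquad |b_s|\le C(\ell\alpha)^{1/2}s .
\]
So $P\le4s^2$ for $|z|\le s$, and the claim follows.

We can thus write $\Pi_{\mu_0}=a_{\mu_0}\varpi^2$, with $\mu$ comparable to $\mu_0$ and $|p-y_0|\le\mu_0$. Summing the differences $\Pi_{2s}-\Pi_s$ yields
\[
P=\varpi^2\big(1+O(\ell^2\alpha)\big)\qquad\text{on }B_2 .
\]
This is the bound for $N$, and at $y=0$ it gives $\mu+|p|\le C\lambda$.

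Finally, $\phi=ne^{-N}$ satisfies $\nabla\phi=je^{-N}$, so $\int\varpi^{-3}|\nabla\phi|\le C\alpha$. Let $\bar\phi$ be the mean of $\phi$ on $B_\mu(p)$. Poincar\'e's inequality on dyadic annuli around $p$, summed with geometric weights, gives $\int\varpi^{-4}|\phi-\bar\phi|\le C\alpha$. The embedding $W^{1,1}(\R^2)\subset L^2(\R^2)$ then gives $\|\varpi^{-3}(\phi-\bar\phi)\|_2\le C\alpha$. Now $n=\phi\varpi^{-4}(1+O(\ell^2\alpha))$, and comparing masses shows that $\bar\phi=8\mu^2(1+O(\ell^2\alpha))$. The remaining bounds follow.
\end{proof}

For moving clusters, the usual second moment identity would only give an error of order $\sqrt\eps$ when $\tau>0$. The next lemma improves this to $\eps$.

\begin{lemma}\label{dyn}
There is an absolute integer $k_0\ge2$ such that the following holds with $\delta=\ell^{-k_0}$, $s_*=\delta^{-2}$ and $e^{-2\ell}\le\eps\le\delta^4$. Let $n\ge0$ be Lipschitz and supported in $B_\delta$ for $t\in[-2\delta^{-3},0]$, with $c\le m(t):=\int n\le C$. Put $N=G*n$. Assume:
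\begin{itemize}
\item[(a)] $n_t=\nabla\cdot J+S$ and $J=\nabla n-n(\nabla N+h)+E$, with $J,S,E$ supported in $B_\delta$. With $D=\int|J|^2/n$,
\[
\int D\,dt\le\delta^2,\qquad \|S\|_{L^1_{x,t}}+\|E\|_{L^2_{x,t}}\le\eps,\qquad \|n\|_{L^2_{x,t}}\le e^\ell .
\]
\item[(b)] On $B_1\times[-\delta^{-3},0]$,
\[
h=\int_0^{s_*}\nabla H_s*\big(n(t-\tau s)-n(t)\big)\,ds+h_1+h_2,
\]
where $|h_1|+|\nabla h_1|\le C\delta$ and $\|h_2\|_{L^2_tL^\infty_x}\le\eps$.
\item[(c)] If $t\ge-\delta^{-3}$, $s\le\delta$, and $\int_{B_s(x)}n\le\eta\le\eta_0/2$ at all times in $(t-s^2,t]$, then $n(x,t)\le C(\eta+\eps)s^{-2}$.
\end{itemize}
Then $|m(0)-8\pi|\le\delta^{-2}\eps$.
\end{lemma}

\begin{proof}
The exponents hidden in $\lesssim$ will not depend on $k_0$. Define $q(t)$ by $m\dot q=-\int J$, starting from the initial center of mass. Put $y=x-q(t)$, $r=|y|$ and $I(t)=\int nr^2$. Since $\frac d{dt}\int ny=\int Sy$, we have
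\[
\Big|\int ny\Big|\le C\eps,\qquad |q|\le2\delta,\qquad |\dot q|\le C\sqrt D .
\]
Fix $T=[\bar t-1,\bar t\,]\subset[-\delta^{-3},0]$, put $T_0=2+\tau s_*$, and define
\[
\lambda^2=\delta^{-2}\eps+\sup_{[\bar t-T_0,\bar t\,]}I,\qquad \rho=\ell\lambda .
\]
Then $e^{-\ell}\le\lambda\delta$, $\lambda\le C\delta$ and $\eps\le\delta^2\lambda^2$. Our goal is
\begin{equation}\label{goal}
I(\bar t\,)+|m(\bar t\,)-8\pi|\lesssim\delta\lambda^2 .
\end{equation}

\emph{Step 1: approximation by stationary states.} Apply (c) with $s=r/3$. During a time $s^2$ the center moves by at most $C\delta s$, so we may take $\eta=\lambda^2/s^2$. This gives
\begin{equation}\label{tail}
n\le C\lambda^2r^{-4}\qquad\text{for }r\ge\rho/2,\ t\in T .
\end{equation}
From (a), $\|J\|_1\le C\sqrt D$ and Young's inequality in time, we obtain for $2\le\beta\le\infty$ that
\begin{equation}\label{ret}
\big\|\nabla H_s*(n(t-\tau s)-n(t))\big\|_{L^2(T;L^\beta)}\le C\delta s^{1/\beta-1}.
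\end{equation}
Hence $\|h\|_{L^2(T;L^\ell(B_1))}\lesssim\delta$.

Let $\alpha(t)$ be the quantity in Lemma \ref{stat}, computed in the variable $y$; here $j=J+nh-E$. Call $t$ \emph{regular} if $\|n\|_2\le e^{10\ell}$ and $\alpha\le\ell^{-3}$. At regular times take $\mu,p$ from that lemma (measurably in $t$), and put $\eta=\ell^2\alpha$. At other times put $\mu=\lambda$, $p=0$ and $\eta=1$. If $\|n\|_2\le e^{10\ell}$, H\"older's inequality gives
\[
\alpha\le C\lambda\big(\sqrt D+\|h\|_{L^\ell(B_1)}\big)+\|E\|_2+e^{-2\ell}.
\]
The remaining times have measure at most $e^{-18\ell}$. With \eqref{tail}, we conclude that
\begin{equation}\label{eta}
\|\eta\|_{L^2(T)}\lesssim\lambda\delta,\qquad \|n-\cU\|_1+\|r(n-\cU)\|_{L^2(r>\rho/2)}\le C\eta\quad\text{on }T .
\end{equation}

In the variable $y$ the equation reads
\begin{equation}\label{mov}
n_t=\nabla\cdot\Big(\nabla n+\frac{4y}{\mu^2+r^2}\,n-nY+E\Big)+S,\qquad Y=\nabla N+\frac{4y}{\mu^2+r^2}+h-\dot q .
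\end{equation}
Let $\|Y\|_\sharp$ be the norm of $Y/r$ in $L^2(\rho<r<\frac12)$. We claim that
\begin{equation}\label{Y}
\|Y\|_\sharp\le C|p|\rho^{-2}+C\eta\rho^{-1}+C\sqrt\ell\,\big(\|h\|_{L^\ell(B_1)}+\sqrt D\big).
\end{equation}
The last term accounts for $h-\dot q$. The first accounts for moving the center of $\cU$ from $p$ to $0$. The field generated by the part of $n-\cU$ in $\{r<\rho/2\}$ is at most $C\eta/r$. The rest of $n-\cU$ has $L^{4/3}$-norm at most $C\eta\rho^{-1/2}$, which bounds its field in $L^4$. These two fields account for the middle term.

\emph{Step 2: the density is almost even.} Let $o(y)=n(y)-n(-y)$. We show that
\begin{equation}\label{odd}
\|p\|_{L^2(T)}+\Big\|\int r|o|\Big\|_{L^2(T)}\lesssim\lambda^2 .
\end{equation}
Let $\zeta_1$ be a radial cutoff that vanishes for $r\le\rho$ and equals $1$ for $r\ge2\rho$. Put $\phi=\zeta_1r^3o$, and let $\|o\|_\rho$ be the norm of $o$ in $L^2(\rho<r<2\rho)$. Since $\int\phi\,\phi_r/r\,dy=0$, a direct computation gives
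\[
\int\Big(\nabla o+\frac{4y}{r^2}o\Big)\cdot\nabla(\zeta_1^2r^6o)=\|\nabla\phi\|_2^2+3\|\phi/r\|_2^2+O(\rho^4\|o\|_\rho^2).
\]
Replacing $4y/r^2$ by $4y/(\mu^2+r^2)$ changes the drift by $O(\ell^{-2}/r)$, which can be absorbed. So testing the odd part of \eqref{mov} by $\zeta_1^2r^6o$ and using \eqref{tail}, we get
\[
\frac d{dt}\|\phi\|_2^2+\|\phi/r\|_2^2\le C\big(\rho^4\|o\|_\rho^2+\lambda^4\|Y\|_\sharp^2+\|E\|_2^2+\lambda^2\|S\|_1\big).
\]
By \eqref{tail}, $\|\phi\|_2^2\le C\ell\lambda^4$. By \eqref{eta}, $\rho^2\|o\|_\rho\le C\rho\eta+C\ell^{-2}|p|$. With \eqref{Y}, this yields for some absolute $k$ that
\[
\|\phi/r\|_{L^2(T;L^2)}\le C\ell^k\lambda^2+C\ell^{-2}\|p\|_{L^2(T)} .
\]
On the other hand, $\int_{r<2\rho}\cU y=8\pi p+O(\ell^{-2}|p|)$ and $|\int ny|\le C\eps$. Hence
\[
|p|\le C\Big(\eps+\rho\eta+\int_{r>2\rho}r|o|\Big),\qquad \int_{r>2\rho}r|o|\le C\sqrt\ell\,\|\phi/r\|_2 .
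\]
The term $\ell^{-2}\|p\|_{L^2(T)}$ can therefore be absorbed. As also $\int_{r<2\rho}r|o|\le C(\rho\eta+|p|)$, we obtain \eqref{odd}. In particular, the $L^2(T)$-norm of $\|Y\|_\sharp$ is $\lesssim1$.

\emph{Step 3: the second moment is small on average.} Let $\psi$ be radial, with $\psi(0)=0$ and $\psi'=r^3\ln_+(r/\rho)$. Then
\[
\Delta\psi-\frac{4r}{\mu^2+r^2}\psi'\ge\psi''-\frac3r\psi'=r^2\,1_{\{r>\rho\}} .
\]
Since $n$ vanishes for $r>3\delta$, we have $\int n\psi\lesssim\delta^2\lambda^2$ and, by \eqref{tail}, $\int n|Y|\psi'\lesssim\delta\lambda^2\|Y\|_\sharp$. Testing \eqref{mov} by $\psi$ thus gives $\int_T\int_{r>\rho}nr^2\lesssim\delta\lambda^2$. Moreover, by \eqref{eta},
\[
\int_{r<\rho}nr^2\le C(\rho^2\eta+|p|^2+\ell\mu^2),\qquad \mu^2\le C\int_{\rho<r<2\rho}\cU r^2\le C\int_{r>\rho}nr^2+C\rho^2\eta .
\]
Using $|p|\le C\lambda$, $\lambda\le C\delta$ and \eqref{odd}, we conclude that
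\begin{equation}\label{avg}
\int_TI\,dt\lesssim\delta\lambda^2 .
\end{equation}

\emph{Step 4: the effect of the delay.} For $t_1<t_2$ in $T$, we write $\approx$ for equality up to an error $\lesssim\delta\lambda^2$. By (a) and \eqref{poh},
\begin{equation}\label{vir}
I(t_2)-I(t_1)\approx\frac{\bar m(8\pi-\bar m)}{2\pi}(t_2-t_1)+2\int_{t_1}^{t_2}\!\!\int ny\cdot h,\qquad \bar m=m(\bar t\,).
\end{equation}
Insert (b). The terms $h_1$ and $h_2$ are negligible, the first because $|\int ny|\le C\eps$. So is the range $s<s_0:=e^{-20\ell}$, by \eqref{ret} with $\beta=2$. On $[s_0,s_*]$ it suffices to bound errors by quantities $\lesssim\delta\lambda^2/s$. Write $n=m\delta_q+\nu$, where $\delta_q$ is the Dirac mass at $q$.

We begin with the point mass. The variation of $m$ contributes $O(\eps/s)$. Put $z=q(t-\tau s)-q(t)$, so that $\|z\|_{L^2(T)}\le Cs\delta$. The even part of $y\cdot\nabla(H_s(y-z)-H_s(y))$ is at most $Cr^2|z|^2s^{-3}$, and its odd part is at most $Cr|z|s^{-2}$. By \eqref{odd}, the contribution of the point mass is $\lesssim\delta\lambda^2/s$.

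For the contribution of $\nu$, put
\[
\cA(t,t')=\int n(x,t)\,(x-q(t))\cdot\nabla H_s*\nu(x,t')\,dx,\qquad \gamma_s=\lambda\sqrt D+\sqrt s\,\|S\|_1 .
\]
By the choice of $q$, for every fixed smooth $\psi$,
\begin{align*}
\frac d{dt}\int\psi\,d\nu&=-\int J\cdot(\nabla\psi-\nabla\psi(q))+\int S(\psi-\psi(q)),\\
\frac d{dt}\int ny\cdot\nabla\psi&=-\int(J+n\dot q)\cdot(\nabla\psi-\nabla\psi(q))-\int J\cdot D^2\psi\,y+\int Sy\cdot\nabla\psi .
\end{align*}
Both expressions are at most $C\lambda\sqrt D\,\|D^2\psi\|_\infty+\|S\|_1\|\nabla\psi\|_\infty$ in modulus. Hence
\begin{equation}\label{A}
|\partial_2\cA|\le C\lambda s^{-5/2}\gamma_s(t'),\qquad |\partial_1\partial_2\cA|\le Cs^{-3}\gamma_s(t)\gamma_s(t').
\end{equation}
Write $\cA(t,t-\tau s)-\cA(t,t)=-\int_0^{\tau s}\partial_2\cA(t,t-\sigma)\,d\sigma$. Replace the first argument by $t-\sigma$, and then shift the $t$-integral by $\sigma$. This gives
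\begin{align*}
&\Big|\int_{t_1}^{t_2}\big(\cA(t,t-\tau s)-\cA(t,t)+\tau s\,\partial_2\cA(t,t)\big)\,dt\Big|\\
&\qquad\le Cs^{-2}\iint_{|t-t'|\le\tau s}\gamma_s(t)\gamma_s(t')\,dt\,dt'+C\lambda s^{-3/2}\sum_{i=1}^2\int_{t_i-\tau s}^{t_i}\gamma_s\le\frac{C\delta\lambda^2}s .
\end{align*}

It remains to evaluate $-\tau\int_{s_0}^{s_*}s\,\partial_2\cA(t,t)\,ds$. The part of $\partial_2\cA$ that contains $S$ is at most $C\lambda s^{-2}\|S\|_1$, and so is negligible. The part that contains $J$ is at most $C\sqrt D\min\{\lambda^2s^{-5/2},\|n\|_2s^{-3/2}\}$, so its integral may be extended to $(0,\infty)$. That part equals $-\int\Psi\,\Delta^2H_s*X$, where
\[
\Psi=\nabla G*(ny),\qquad X(x)=\int\big(\nabla G(x-x')-\nabla G(x-q)\big)\cdot J(x')\,dx' .
\]
Here the convolution of two vector fields includes their scalar product. We have $\Psi\in L^3$ and $X\in L^{3/2}$, and $\int_0^\infty s\Delta^2H_s\,ds$ is the identity on $L^{3/2}$. Outside $B_1$ we have $|\Psi X|\le C\lambda^2\sqrt D\,|x|^{-3}$. Altogether,
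\begin{equation}\label{PsiX}
\int_{t_1}^{t_2}\!\!\int ny\cdot h\approx\tau\int_{t_1}^{t_2}\!\!\int_{B_1}\Psi X .
\end{equation}

\emph{Step 5: the right-hand side of \eqref{PsiX} is almost a time derivative.} Let
\[
N_1=G*\nu=N+\frac m{2\pi}\ln r,\qquad \varphi(\sigma)=4\int_0^\sigma(1-e^{\sigma'/2})_+\,d\sigma',\qquad \Phi=\int_{B_1}\varphi(N_1).
\]
The function $\varphi$ is chosen so that $\Psi=\varphi'(N_1)$ when $n=\cU$ and $p=0$. Its derivative is bounded and Lipschitz, and $-\sigma^2\le\varphi\le0$. Therefore
\begin{equation}\label{Phi}
\Phi'=\int_{B_1}\varphi'(N_1)X+O(\|S\|_1),\qquad 0\le-\Phi\le C\int nr^2\ln\frac1r\le C\ell I+e^{-10\ell}.
\end{equation}
For the second estimate we used $\|G(\cdot-x)-G(\cdot-q)\|_{L^2(B_1)}^2\le Cr^2\ln(1/r)$.

We now estimate $\mathcal R=\int_{B_1}(\Psi-\varphi'(N_1))X$. We have
\[
|\nabla G(x-x')-\nabla G(x-q)|=\frac{|x'-q|}{2\pi|x-q||x-x'|}.
\]
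With $\ell'=\ell/(\ell-1)$, Minkowski's inequality therefore gives
\begin{equation}\label{X1}
\|X\|_{\ell'}\le C\ell\int|J|r^{1-2/\ell}\lesssim\lambda\sqrt D .
\end{equation}
Also, $\int_{B_1}|x-x'|^{-1}|x-x''|^{-1}dx\le C\ln(4/|x'-x''|)$ for $x',x''\in B_1$. So, for $\phi\ge0$ supported in $B_1$,
\begin{equation}\label{X2}
\int_{B_1}(|\nabla G|*\phi)|X|\le C\sqrt D\,\big(\ell\|\phi\|_1+e^{-10\ell}\|\phi\|_2\big).
\end{equation}
In the same way, $\int_{B_1}|X|/\varpi\le C\sqrt D\ln(2/\mu)\lesssim\sqrt D$.

At irregular times, \eqref{X1} and \eqref{X2} give $|\mathcal R|\lesssim\sqrt D(\lambda\eta+e^{-10\ell}\|n\|_2)$. At regular times we use $\nabla G*((y-p)\cU)=4\mu^2\varpi^{-2}$ to write
\begin{align*}
\Psi-\varphi'(N_1)={}&\nabla G*\big((y-p)(n-\cU)\big)+\big[\varphi'(4\ln(r/\varpi))-\varphi'(N_1)\big]\\
&+p\cdot\nabla N+4\big[\mu^2\varpi^{-2}-(1-r^2\varpi^{-2})_+\big].
\end{align*}
By Lemma \ref{stat} and Young's inequality, the first two terms have $L^\ell(B_1)$-norm $\lesssim\eta$. The last term is at most $8|p|/\varpi$ in modulus. Thus, at all times,
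\[
|\mathcal R|\lesssim\sqrt D\,\big(\lambda\eta+|p|+e^{-10\ell}\|n\|_2\big).
\]
By \eqref{eta} and \eqref{odd}, $\int_T|\mathcal R|\lesssim\delta\lambda^2$.

\emph{Step 6: conclusion.} Put $\tilde I=I-2\tau\Phi\ge I\ge0$. By \eqref{vir}, \eqref{PsiX} and Step 5, $\tilde I$ differs on $T$ from an affine function of slope $\bar m(8\pi-\bar m)/2\pi$ by an error $\lesssim\delta\lambda^2$. By \eqref{avg} and \eqref{Phi}, $\int_T\tilde I\lesssim\delta\lambda^2$. The $L^1(T)$-norm of an affine function controls its supremum and its slope. This proves \eqref{goal}.

Now choose $k_0$ so large that \eqref{goal} gives $I(\bar t\,)+|m(\bar t\,)-8\pi|\le\lambda^2/4$. As a function of $\bar t$, $\lambda$ then satisfies
\[
\lambda^2(\bar t\,)\le\delta^{-2}\eps+\tfrac14\sup_{[\bar t-T_0,\bar t\,]}\lambda^2 .
\]
Since $3\ell T_0<\delta^{-3}-1$, we can iterate this $\lceil2\ell\rceil$ times. We obtain $\lambda^2(0)\le2\delta^{-2}\eps$, and the lemma follows.
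\end{proof}

\subsection{From almost quantized mass to $L^\infty$: the proof of Theorem \ref{main}}

\begin{lemma}\label{key}
There is $\Gamma=\Gamma(\Omega,\tau,\chi,M)$ such that \eqref{key0} holds at every good scale $r$.
\end{lemma}

\begin{proof}
Let $\eps$ be as in Lemma \ref{esc} and $\delta$ as in Lemma \ref{dyn}. We may assume that $\eps\le\ell^{-C}$ for any fixed large $C$, since otherwise there is nothing to prove. By Lemma \ref{esc}(ii), $\eps\ge ce^{-\ell}$, which is much larger than $\omega$. So it remains to show that $\dist(\cM(r),8\pi\mathbb Z)\le\ell^C\eps$.

\emph{Separating the clusters.} By \eqref{good} and the weak $L^1$ maximal inequality, there is $t_1\in[-3,-2]$ such that $\int_{t_1-s}^{t_1}D\le Cs$ for all $s\le1$. Let $N_0=\lceil4\chi M/\eta_0\rceil$ and $\sigma=\delta^{12+5N_0^2}$. Choose a maximal family of disjoint balls $B_\sigma(x_i)$, with $x_i\in B_{3R}$, each of mass greater than $\eta_0/2$ at time $t_1$. There are at most $N_0$ of them, and $x_i\in B_R$ by Lemma \ref{esc}(i). By maximality and Lemma \ref{esc}(iii),
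\begin{equation}\label{out}
\int_{B_{3R}\setminus\bigcup_iB_{2\sigma}(x_i)}U(t_1)\le\ell^C\eps .
\end{equation}
For at least one $d\in\{\delta^{10},\delta^{15},\dots,\delta^{10+5N_0^2}\}$, no distance $|x_i-x_j|$ lies in $[\delta^2d,\delta^{-2}d]$. The points then split into clusters of diameter less than $\delta^2d$, at mutual distances greater than $\delta^{-2}d$.

Fix a cluster and a point $x_i$ in it, and rescale parabolically by $d$ around $(x_i,t_1)$. The equations \eqref{res} and the bounds \eqref{small} persist. Now $\int_{-\delta^{-4}}^0D\le C\delta^{16}$, and so $\int_{-\delta^{-4}}^0\sqrt D\le C\delta^6$. By \eqref{out} and \eqref{tr}, the mass in $\{\delta/8\le|x|\le4/\delta\}$ is at most $\eta_0/2$ throughout $[-\delta^{-4},0]$. Lemma \ref{esc}(iii), followed by Lemma \ref{reg}, gives
\begin{equation}\label{ann}
U\le\ell^C\eps,\qquad |\nabla V|\le C/\delta\qquad\text{for }\delta/2\le|x|\le2/\delta,\ \ t\in[1-\delta^{-4},0].
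\end{equation}

\emph{Verifying the hypotheses of Lemma \ref{dyn}.} We use $\ell^C\eps$ in place of $\eps$. Let $\zeta$ be the square of a standard cutoff that equals $1$ on $B_{\delta/2}$ and is supported in $B_\delta$. Put $n=\zeta U$ and $h=\nabla V-\nabla N$. The equations in (a) hold with
\begin{gather*}
J=\zeta J_0-\frac U\kappa\nabla\zeta,\qquad S=\zeta F+\frac U\kappa(\Delta\zeta+\nabla\zeta\cdot\nabla V),\\
E=\zeta\big((1-\kappa)J_0-U\nabla\ln\kappa\big)-\Big(1+\frac1\kappa\Big)U\nabla\zeta .
\end{gather*}
The bounds in (a) follow from \eqref{ann}, \eqref{small}, Lemma \ref{esc}(ii), $\iint F_-\le\eps$, and
\[
\|(1-\kappa)J_0\|_{L^2_{x,t}}\le Cr^2K^{1/2}\le\omega .
\]
The mass of $n$ is at least $\eta_0/2$ at time $0$, and it varies by at most $\ell^C\eps$. Hypothesis (c) follows from Lemma \ref{reg} and \eqref{ann}.

For (b), let $\mathcal T\phi=\int_0^{s_*}H_s*\phi(t-\tau s)\,ds$, so that
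\[
(\tau\partial_t-\Delta)\mathcal T\phi=\phi-H_{s_*}*\phi(t-\tau s_*).
\]
Let $\phi=1_{B_{2/\delta}}(U+g)$ and $h_2=\nabla\mathcal T(\phi-n)$. Since $\|\nabla H_s\|_{4/3}=Cs^{-3/4}$, \eqref{ann} and \eqref{small} give $\|h_2\|_{L^2_tL^\infty_x}\le\ell^C\eps$. In $B_{2/\delta}$, the function $V_1=V-\mathcal T\phi$ solves the heat equation (Poisson's equation if $\tau=0$) with source $H_{s_*}*\phi(t-\tau s_*)$. The $j$-th spatial derivatives of this source are at most $C\delta^{2+j}\|\phi(t-\tau s_*)\|_1$. By \eqref{gradv}, the mean of $|\nabla V_1|$ over cylinders of radius $2/\delta$ (over balls if $\tau=0$) is at most $C\delta$. Interior estimates for $\nabla V_1$ give $|\nabla V_1|+|D^2V_1|\le C\delta$ on $B_1$. So (b) holds with $h_1=\nabla V_1-\int_{s_*}^\infty\nabla H_s*n(t)\,ds$.

By Lemma \ref{dyn}, each cluster has mass $8\pi+O(\ell^C\eps)$ at time $t_1$. Summing over the clusters, and using \eqref{out} and Lemma \ref{esc}(i), completes the proof.
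\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\theta=1/(\Gamma+2)$. This is legitimate because $\Gamma$ does not depend on $\theta$. Suppose that $t_0<T_m$. The good scales have measure $dr/r$ at least $L/40$. So we can choose good scales $r_1<\dots<r_P$ with $r_{j+1}\ge Ar_j$ and $P\ge cL$.

The function $d(z)=\dist(z,8\pi\mathbb Z)+e^{-\ell}$ is $1$-Lipschitz. By Lemma \ref{key}, the interval $[\cM(r_j),\cM(Ar_j)]$ has length at least $\ell^{-\Gamma}d(\cM(r_j))$. Hence the integral of $1/d$ over it is at least $\frac12\ell^{-\Gamma}$. These intervals do not overlap and lie in $[0,C]$. Therefore
\[
cL\,\ell^{-\Gamma}\le\int_0^C\frac{dz}{d(z)}\le C\ell .
\]
Since $L=\ell^{\Gamma+2}$, this is impossible for large $K$.

Thus, for one sufficiently large $K$ satisfying \eqref{damp}, we have $u<K$ on $\Omega\times(0,T_m)$. Lemmas \ref{sig} and \ref{hap} then bound $v$ and $w$ in $W^{1,\infty}(\Omega)$, uniformly in time. By Lemma \ref{loc}, $T_m=\infty$, and \eqref{bdd} follows.
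\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The hypothesis implies \eqref{fass} for suitable $a$ and $b$. It also implies \eqref{damp} for every $\theta>0$ and all large $K$. Apply Theorem \ref{main} with $M=\max\{\|u_0\|_{L^1(\Omega)},a|\Omega|/b\}$.
\end{proof}

\end{document}
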